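\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\fix}{\mathbf{fix}}
\newcommand{\Diff}{\mathbf{D}}
\newcommand{\Tang}{\mathbf{T}}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sr}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}

\title{Quadratic convergence of Newton's method\\ from the Conway and differential axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galal and Lemay proved that Newton's method for a fixpoint equation $x=f(a,x)$ in a Cartesian differential category converges quadratically for the Taylor metric. They assume cpo-enrichment, truncated subtraction, Taylor expansions, $f(0,0)=0$, and a nilpotent Jacobian. We remove all five assumptions. We give a subtraction-free form of the method and prove that it converges quadratically for every map of every naturally ordered traced Cartesian differential category in which it can be run. It can be run whenever maps lie above their tangents, and in the closed setting this condition is necessary for Newton's method to be defined. With cpo-enrichment the estimate holds for every choice of differences, and without it this is false. We also obtain schemes of every order and the sharp rate for the fixpoint combinator.
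\end{abstract}

\section{Introduction}

Newton's method solves a fixpoint equation by repeatedly solving its linearization. In enumerative combinatorics and in program analysis, the equations have non-negative coefficients, and the method converges from the starting point $0$ \cite{DLL,EKL,PSS}. Galal and Lemay \cite{GL} placed it in the setting of Cartesian differential categories with a fixpoint operator, which includes models of higher-order languages. Their main theorem \cite[Theorem 8.2]{GL} says that the Newton approximants $z_n$ of a map $f:A\times X\to X$ increase to $y=\fix(f)$, and that
\begin{equation}\label{eq:quad}
d(z_{n+1},y)\le d(z_n,y)^2
\end{equation}
for the Taylor metric $d$. The category is assumed to be enriched in $\omega$-cpos, to have a truncated subtraction $\ominus$, and to have all its maps equal to their Taylor series. For (\ref{eq:quad}), it is further assumed that $f(0,0)=0$ and that the Jacobian of $f$ in $x$ is nilpotent at every point. The last condition excludes even the equation $x=a+x^2$ of binary trees.

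In this paper, we prove (\ref{eq:quad}) for \emph{every} map $f$, with no suprema, subtraction or Taylor expansions (Theorem \ref{thm:main}). The proof uses the axioms of a traced Cartesian differential category and the antisymmetry of the preorder induced by addition. When $f(0,0)=0$, it uses the axioms alone. For the iteration to exist, it suffices that maps lie above their tangents:
\[
\phi(x)+\Diff[\phi](x,e)\le \phi(x+e).
\]
We call this \emph{convexity}. It cannot be weakened, since in a closed category it is equivalent to Newton's method never getting stuck (Proposition \ref{prop:necessary}). In a convex cpo-enriched category, we prove (\ref{eq:quad}) for every choice of the differences ``$f(a,z_n)-z_n$'', which covers the approximants of \cite{GL}. The same argument gives schemes of any order $p$ (Corollary \ref{cor:order}). It also shows that the $n$-th approximant of the fixpoint combinator is exact in all degrees below $2^{n+1}-1$ (Theorem \ref{thm:Y}). All these rates are attained.

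The idea is to keep track of an equation for the error. Take $f(a,x)=a+x^2$, for which $y=a+a^2+2a^3+5a^4+\cdots$ and $z_1=a$. The error $e$ in $y=z_1+e$ satisfies
\[
e=(a+e)^2=a^2+2a\,e+e^2 .
\]
Solving the affine part gives $h=(2a)^*a^2=a^2+2a^3+4a^4+\cdots$, and $z_2=z_1+h$. The new error $e'$ satisfies $e'=2a\,e'+(h+e')^2$, and we repeat. Nothing has been subtracted, and the passage from one error equation to the next is an instance of the Conway identities. The difficulty in general is that addition is not cancellative. The maps $z_n$ and $y$ may agree to high order because $z_n$ absorbs the error, although the error itself is not small. Also, $y$ need not be a least fixpoint. We deal with both points by applying the Conway identities a second time, to each Taylor monomial.

\medskip\noindent\textbf{Outline:} Section \ref{sec:background} recalls the axioms and derives two consequences. Section \ref{sec:taylor} computes the Taylor monomials of a fixpoint. Section \ref{sec:chains} defines the iteration, and Section \ref{sec:rate} proves the main theorem. Section \ref{sec:closed} treats closed categories. Section \ref{sec:examples} contains models, lower bounds and a counterexample, and Section \ref{sec:conclusion} lists what remains open.

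\medskip\noindent\textbf{Related works:} Besides \cite{GL}, the closest results concern concrete models. Newton's method for species is due to D\'ecoste, Labelle and Leroux \cite{DLL}. Pivoteau, Salvy and Soria \cite{PSS} proved quadratic convergence for well-founded systems of species, where nilpotency is only required at one point. Esparza, Kiefer and Luttenberger \cite{EKL} proved monotone convergence over $\omega$-continuous semirings, and Wang and Reps \cite{WR} extended this to algebras for probabilistic programs. We take from \cite{EKL} the use of arbitrary differences and the role of the tangent inequality. The approximants of an algebraic system count derivation trees of bounded Strahler number \cite{EKL,PSS}. For such systems, our bounds on $d(z_n,y)$ can be read off this description, and Luttenberger and Schlund \cite{LS} used it to avoid subtraction. For commutative idempotent semirings, there are axiomatic treatments without continuity \cite{HK,AEI}. Reusing a Jacobian to raise the order is Shamanskii's idea \cite{Sha}, and Labelle \cite{Lab} gave other schemes of arbitrary order. The functorial view of Taylor expansion in Section \ref{sec:taylor} is close to that of Walch \cite{Wal}. Ehrhard and Walch \cite[Theorem 7.26]{EW} commute least fixpoints with such functors by Scott continuity.

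\medskip\noindent\textbf{Conventions:} We follow \cite{GL}, so $\Diff[\phi](x,v)$ is linear in $v$. We write maps as terms, and equations between terms are equations between maps. The parameter is always $a:A$, and for $z:A\to X$ we abbreviate $z(a)$ to $z$. We put $[j]=\{1,\dots,j\}$ and write $\Pi(S)$ for the set of partitions of a finite set $S$ into non-empty blocks.

\section{Traced Cartesian Differential Categories}\label{sec:background}

This section collects the facts that we need from \cite{BCS,GL,GaL,Lem}. In a Cartesian differential category, the chain rule says that $\Tang(\phi)(x,v)=(\phi(x),\Diff[\phi](x,v))$ defines a functor. The higher derivatives $\phi^{(r)}(x)\cdot(v_1,\dots,v_r)$ are symmetric and additive in the $v_i$. The derivative of $\phi^{(r)}$ at $(x,v_1,\dots,v_r)$ in the direction $(x',v'_1,\dots,v'_r)$ is
\begin{equation}\label{eq:hd}
\phi^{(r+1)}(x)\cdot(v_1,\dots,v_r,x')+\sum_{i=1}^r\phi^{(r)}(x)\cdot(v_1,\dots,v_i',\dots,v_r);
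\end{equation}
see \cite[Section 3.1]{GaL} or \cite[Section 2]{Lem}. For $f:A\times X\to Y$, we write $\partial f(a,x)\cdot v=\Diff[f]((a,x),(0,v))$. A map $K(a,v)$ is \textbf{linear in $v$} if $\partial K(a,x)\cdot v=K(a,v)$. It is then additive in $v$. We write it as $K\cdot v$, and we write $K(0)\cdot v$ for $K(0,v)$.

A \textbf{traced Cartesian differential category} \cite[Section 4]{GL} also has an operator $\fix(f)(a)=\mu x.f(a,x)$, which commutes with substitution in $a$ and satisfies $f(a,\fix(f))=\fix(f)$. This operator satisfies the Conway identities, in which $p$ and $q$ may depend on parameters \cite{SP}:
\begin{equation}\label{eq:conway}
\mu x.\mu x'.\,p(x,x')=\mu x.\,p(x,x),\qquad \mu x.\,p(q(x))=p\big(\mu x.\,q(p(x))\big).
\end{equation}
It also satisfies the differential-fixpoint rule, which we use in its equivalent strong form \cite[Section 4]{GL}:
\begin{equation}\label{eq:strong}
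\Diff[\fix(f)](a,b)=\mu v.\,\Diff[f]\big((a,\fix(f)(a)),(b,v)\big).
\end{equation}
From now on, $\CC$ is a traced Cartesian differential category.

The \textbf{natural preorder} on a hom-set is given by $u\le u'$ if $u'=u+e$ for some $e$. It is preserved by sums, precomposition, additive maps and $\Diff$. We call $\CC$ \textbf{naturally ordered} if this preorder is antisymmetric.

The \textbf{Taylor monomials} of $u:A\to X$ are the maps $\M_j(u)(a)=u^{(j)}(0)\cdot(a,\dots,a)$. Each $\M_j$ is additive, hence monotone. We write $u\equiv_k u'$ if $\M_j(u)=\M_j(u')$ for all $j<k$. The \textbf{Taylor metric} \cite{GL,Lem} is the pseudometric $d(u,u')=\inf\{2^{-k}\mid u\equiv_k u'\}$, which takes values in $[0,1]$.

For $K$ linear in $v$, put $K^*\cdot b=\mu v.(b+K\cdot v)$, so that $K^*\cdot b=b+K\cdot K^*\cdot b$.

\begin{lemma}\label{lem:shift}
Let $K$ be linear in $v$. Then $K^*\cdot b$ is linear, hence additive, in $b$. Moreover, for all terms $b$ and $R(x)$, with $x$ not occurring in $b$ or $K$, and for $h=K^*\cdot b$,
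\[
\mu x.\big(b+K\cdot x+R(x)\big)=h+\mu x.\big(K\cdot x+R(h+x)\big).
\]
\end{lemma}
\begin{proof}
By (\ref{eq:strong}), the partial derivative of $K^*\cdot b$ in $b$, in the direction $b'$, is $\mu v.(b'+K\cdot v)=K^*\cdot b'$. This proves linearity. Now we use the first identity of (\ref{eq:conway}), additivity, the second identity with $p(x)=h+x$, and the first identity again:
\begin{align*}
\mu x.\big(b+K\cdot x+R(x)\big)&=\mu x.\,K^*\cdot(b+R(x))=\mu x.\big(h+K^*\cdot R(x)\big)\\
&=h+\mu x.\,K^*\cdot R(h+x)=h+\mu x.\big(K\cdot x+R(h+x)\big).\qedhere
\end{align*}
\end{proof}

\section{Fixpoints and Taylor Monomials}\label{sec:taylor}

In this section, we show that each Taylor monomial of a fixpoint is the chosen solution of an affine equation in the lower ones. We do not assume that maps are determined by their monomials, or that truncations of maps exist. We therefore work with sequences of terms.

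An element of $\Tang^jX$ is a family $\mathbf x=(x_S)_{S\subseteq[j]}$. The $S$-component of $\Tang^j(\phi)(\mathbf x)$ is $\Diff^{|S|}[\phi]$ applied to $(x_{S'})_{S'\subseteq S}$, and we have Fa\`a di Bruno's formula
\begin{equation}\label{eq:faa}
\Diff^j[\phi](\mathbf x)=\sum_{\pi\in\Pi([j])}\phi^{(|\pi|)}(x_\emptyset)\cdot(x_B)_{B\in\pi}.
\end{equation}
This follows from (\ref{eq:hd}) by induction: a further derivative either adds the block $\{j+1\}$ or puts $j+1$ into an existing block.

A \textbf{series} in $X$ is a sequence $u=(u_0,u_1,\dots)$ of terms of type $X$, which may depend on $a$ and on further variables. Series are added entrywise. A map $\phi$ acts on series by $\phi_\bullet(u)_j=\Diff^j[\phi]((u_{|S|})_{S\subseteq[j]})$. Since $\Tang^j$ is a functor, this action preserves composition. It also preserves projections, pairings and sums. Let $\iota=(0,a,0,0,\dots)$. For $z:A\to X$, formula (\ref{eq:faa}) shows that the series $\hat z=z_\bullet(\iota)$ has entries $\hat z_j=\M_j(z)$.

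For $\phi:A\times X\to Y$, we write $\phi\{u\}=\phi_\bullet(\iota,u)$, so that
\begin{equation}\label{eq:action}
\phi\{u\}_j=\sum_{\pi\in\Pi([j])}\phi^{(|\pi|)}(0,u_0)\cdot\big((\iota_{|B|},u_{|B|})\big)_{B\in\pi}.
\end{equation}
We write $\phi\{u\mid v\}_j$ for this term with $u_j$ replaced by $v$. Apart from $v$, it only involves the entries $u_0,\dots,u_{j-1}$.

\begin{lemma}\label{lem:series}
Let $\phi:A\times X\to Y$, let $z:A\to X$, and let $j\ge1$.
\begin{enumerate}
\item[(i)] The series of $\phi(a,z)$ is $\phi\{\hat z\}$. If $\psi(a,x)=\phi(a,z+x)$, then $\psi\{u\}=\phi\{\hat z+u\}$.
\item[(ii)] We have $\phi\{u\mid v\}_j=\phi\{u\mid 0\}_j+\partial\phi(0,u_0)\cdot v$, and $\phi\{u\mid 0\}_j$ is monotone in $u_1,\dots,u_{j-1}$.
\item[(iii)] If $L(a,x)$ is linear in $x$, then $L\{u\}$ is additive in $u$, and $L\{u\mid v\}_j=L\{u\mid0\}_j+L(0)\cdot v$.
\item[(iv)] If $L(a,x)=\partial\phi(a,z)\cdot x$, then
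\[
L\{u\}_j=\sum_{B\subseteq[j]}\ \sum_{\pi\in\Pi([j]\setminus B)}\phi^{(|\pi|+1)}(0,\hat z_0)\cdot\Big((0,u_{|B|}),\big((\iota_{|C|},\hat z_{|C|})\big)_{C\in\pi}\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is functoriality. For (ii), the entry $u_j$ occurs in (\ref{eq:action}) only for the partition with one block, and higher derivatives are additive in each direction. For (iii), apply functoriality to $L\cdot(x+x')=L\cdot x+L\cdot x'$ and $L\cdot 0=0$, and then use (ii). For (iv), apply (\ref{eq:faa}) to $\Diff^j[\Diff[\phi]]=\Diff^{j+1}[\phi]$, giving the innermost derivative the index $0$. The arguments are $x_S=(\iota_{|S|},\hat z_{|S|})$ and $x_{S\cup\{0\}}=(0,u_{|S|})$, and $B\cup\{0\}$ is the block containing $0$.
\end{proof}

For $\phi:A\times X\to X$ and $j\geq 1$, we define
\[
\Gamma^\phi_j(u)=\mu v.\,\phi\{u\mid v\}_j=\partial\phi(0,u_0)^*\cdot\phi\{u\mid0\}_j .
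\]

\begin{proposition}\label{prop:jets}
If $y=\fix(\phi)$, then $\hat y_j=\Gamma^\phi_j(\hat y)$ for all $j\ge1$.
\end{proposition}
\begin{proof}
For $\mathbf a=(a_S)_{S\subseteq[j]}$, let $P_j(\mathbf a,v)$ be the family whose $S$-component is $(a_S,\Tang^j(y)(\mathbf a)_S)$ for $S\ne[j]$, and $(a_{[j]},v)$ for $S=[j]$. We claim that
\[
\Diff^j[y](\mathbf a)=\mu v.\,\Diff^j[\phi](P_j(\mathbf a,v)).
\]
For $j=0$, this is the definition of $y$. If it holds for $j$, then (\ref{eq:strong}) and the chain rule give
\[
\Diff^{j+1}[y](\mathbf a,\mathbf b)=\mu v.\,\Diff^{j+1}[\phi]\Big(\Tang(P_j)\big((\mathbf a,\Diff^j[y](\mathbf a)),(\mathbf b,v)\big)\Big).
\]
Consider the argument of $\Diff^{j+1}[\phi]$. Its component at $S\subseteq[j]$ is $(a_S,\Tang^j(y)(\mathbf a)_S)$. Its component at $S\cup\{j+1\}$ is $(b_S,\Tang^{j+1}(y)(\mathbf a,\mathbf b)_{S\cup\{j+1\}})$ if $S\neq[j]$, and $(b_{[j]},v)$ if $S=[j]$. So the argument is $P_{j+1}((\mathbf a,\mathbf b),v)$, which proves the claim. Substituting $a_S=\iota_{|S|}$ gives the proposition.
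\end{proof}

In particular, if $L$ is linear in $x$, $\delta:A\to X$ and $h=L^*\cdot\delta$, then for all $j\ge1$,
\begin{equation}\label{eq:hjet}
\hat h_j=L(0)^*\cdot\big(\hat\delta_j+L\{\hat h\mid0\}_j\big).
\end{equation}

\section{Newton Chains}\label{sec:chains}

We now define the iteration and find the invariant that controls it. Throughout, $f:A\times X\to X$ is an arbitrary map and $y=\fix(f)$.

\subsection{Residuals and convexity}

\begin{definition}
A \textbf{residual} of $z:A\to X$ is a map $\delta$ such that $f(a,z)=z+\delta$. A \textbf{Newton chain} for $f$ is a finite or infinite sequence with
\[
z_0=0,\qquad z_{n+1}=z_n+L_n^*\cdot\delta_n,
\]
where $\delta_n$ is a residual of $z_n$ and $L_n=\partial f(a,z_n)$. A finite chain is \textbf{stuck} if its last term has no residual. In a \textbf{delayed} chain, we instead take $L_n=\partial f(a,z_{m(n)})$ for a given function with $m(n)\le n$.
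\end{definition}

All statements in this section hold for delayed chains as well, and we prove them in that generality.

\begin{definition}
The category $\CC$ is \textbf{convex} if every map $\phi$ satisfies $\phi(x)+\Diff[\phi](x,e)\le\phi(x+e)$.
\end{definition}

\begin{lemma}\label{lem:convex}
If $\CC$ is convex, then every map is monotone and no Newton chain is stuck. Moreover, $z_n$ lies above the $n$-th Kleene approximant $f(a,-)^n(0)$.
\end{lemma}
\begin{proof}
Convexity gives $\phi(x)\le\phi(x+e)$, which is monotonicity. The map $f(a,0)$ is a residual of $z_0$. Since $z_{m(n)}\le z_n$, we have $L_n\cdot x\le\partial f(a,z_n)\cdot x$. So for $h=L_n^*\cdot\delta_n$,
\[
z_{n+1}=z_n+\delta_n+L_n\cdot h=f(a,z_n)+L_n\cdot h\le f(a,z_n+h)=f(a,z_{n+1}).
\]
Thus $z_{n+1}$ has a residual. We also see that $f(a,z_n)\le z_{n+1}$, and the last claim follows by induction.
\end{proof}

Residuals are not unique, and a bad choice can destroy convergence (Section \ref{ex:counter}). The following condition singles out the good ones.

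\begin{definition}
Let $z,\delta:A\to X$ and $K=\partial f(0,\hat z_0)$. The pair $(z,\delta)$ is \textbf{exact} in degree $j\ge1$ if
\begin{equation}\label{eq:exact}
K^*\cdot f\{\hat z\mid0\}_j=\hat z_j+K^*\cdot\hat\delta_j .
\end{equation}
It is \textbf{sufficient} in degree $j$ if (\ref{eq:exact}) holds with $\le$ in place of $=$.
\end{definition}

\subsection{Split chains}

The next construction is the one from the introduction. The map $g_n$ is the equation for the error at $z_n$.

\begin{definition}
A \textbf{split chain} for $f$ starts with $z_0=0$ and $g_0=f$. Given $z_n$ and $g_n:A\times X\to X$, put $\delta_n=g_n(a,0)$, take $L_n$ as above, and choose any map $R_n$ such that
\begin{equation}\label{eq:split}
g_n(a,x)=\delta_n+L_n\cdot x+R_n(a,x).
\end{equation}
Then put
\[
h_n=L_n^*\cdot\delta_n,\qquad z_{n+1}=z_n+h_n,\qquad g_{n+1}(a,x)=L_n\cdot x+R_n(a,h_n+x).
\]
\end{definition}

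\begin{proposition}\label{prop:split}
Every split chain is a Newton chain, satisfies $z_n\le y$, and has $(z_n,\delta_n)$ exact in all degrees. If $f(0,0)=0$, then $\delta_n(0)=0$ for all $n$. If $\CC$ is convex, then every finite split chain can be extended, so $f$ has an infinite one.
\end{proposition}
\begin{proof}
We prove by induction on $n$ that, for all $j\ge1$ and all series $u$,
\begin{align}
f(a,z_n+x)&=z_n+g_n(a,x),\label{eq:I1}\\
y&=z_n+\fix(g_n),\label{eq:I2}\\
\Gamma^f_j(\widehat{z_n}+u)&=\M_j(z_n)+\Gamma^{g_n}_j(u).\label{eq:I3}
\end{align}
These are trivial for $n=0$. For the inductive step, we drop the index $n$ and write $g'=g_{n+1}$. It suffices to show that
\[
g(a,h+x)=h+g'(a,x),\qquad \fix(g)=h+\fix(g'),\qquad \Gamma^g_j(\hat h+u)=\hat h_j+\Gamma^{g'}_j(u).
\]
The first equation follows from (\ref{eq:split}) and $h=\delta+L\cdot h$. The second is Lemma \ref{lem:shift}. For the third, put
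\[
b=\hat\delta_j+L\{\hat h\mid0\}_j,\qquad Q(v)=L\{u\mid0\}_j+R\{\hat h+u\mid v\}_j .
\]
By Lemma \ref{lem:series}(i) and (iii),
\[
g\{\hat h+u\mid v\}_j=b+L(0)\cdot v+Q(v),\qquad g'\{u\mid v\}_j=L(0)\cdot v+Q(\hat h_j+v).
\]
Since $\hat h_j=L(0)^*\cdot b$ by (\ref{eq:hjet}), the third equation is another instance of Lemma \ref{lem:shift}.

Setting $x=0$ in (\ref{eq:I1}) shows that $\delta_n$ is a residual of $z_n$, and (\ref{eq:I2}) gives $z_n\le y$. Differentiating (\ref{eq:I1}) in $x$ gives $\partial g_n(a,0)=\partial f(a,z_n)$. Also $g_n\{0\}=\widehat{\delta_n}$. Hence (\ref{eq:I3}) with $u=0$ is exactly (\ref{eq:exact}).

If $g_n(0,0)=0$, then $\delta_n(0)=0$, so $h_n(0)=0$, and (\ref{eq:split}) gives $R_n(0,0)=0$. Therefore $g_{n+1}(0,0)=0$, and the second claim follows by induction. Lastly, if $\CC$ is convex, then
\[
\delta_n+L_n\cdot x\le g_n(a,0)+\partial g_n(a,0)\cdot x\le g_n(a,x),
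\]
which says that some $R_n$ satisfies (\ref{eq:split}).
\end{proof}

\subsection{Continuous categories}

We call $\CC$ \textbf{continuous} if the natural preorder makes each hom-set an $\omega$-cpo, composition, pairing and addition are continuous, and $\fix$ is the supremum of the Kleene approximants. In this case any residual will do. The first half of the following proof is the usual one \cite{EKL,GL}.

\begin{proposition}\label{prop:cont}
If $\CC$ is convex and continuous, then every Newton chain satisfies $z_n\le y$, and $(z_n,\delta_n)$ is sufficient in all degrees.
\end{proposition}
\begin{proof}
We have $z_0\le y$. Suppose that $z_n\le y$. Put $e_0=0$ and $e_{i+1}=\delta_n+L_n\cdot e_i$. If $z_n+e_i\le y$, then
\[
z_n+e_{i+1}=f(a,z_n)+L_n\cdot e_i\le f(a,z_n+e_i)\le f(a,y)=y .
\]
Taking the supremum over $i$ gives $z_{n+1}\le y$.

Now let $\delta$ be a residual of $z$. By Lemma \ref{lem:series}(i) and (ii), $\hat z_j+\hat\delta_j=f\{\hat z\mid0\}_j+K\cdot\hat z_j$. Hence $v=\hat z_j+K^*\cdot\hat\delta_j$ satisfies
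\[
f\{\hat z\mid0\}_j+K\cdot v=\hat z_j+\hat\delta_j+K\cdot K^*\cdot\hat\delta_j=v .
\]
The left-hand side of (\ref{eq:exact}) is the least solution of this equation, so it is at most $v$.
\end{proof}

\section{Convergence Rate}\label{sec:rate}

In this section, we first analyse a single step and then apply the result along a chain. We say that $f$ is \textbf{affine at $0$} if $f^{(2)}(0,x)\cdot((0,v),(0,v'))=0$.

\begin{proposition}\label{prop:step}
Let $z,w,\delta:A\to X$ and $1\le l\le k$, with $z\equiv_k y$ and $w\equiv_l y$. Put $L=\partial f(a,w)$, $h=L^*\cdot\delta$ and $N=k+l$. If $w=z$, $l=k$ and $f$ is affine at $0$, we may instead take $N=2k+1$.
\begin{enumerate}
\item[(i)] If $(z,\delta)$ is sufficient in the degrees $1\le j<N$, then $\hat y_j\le\hat z_j+\hat h_j$ for all $j<N$.
\item[(ii)] If $(z,\delta)$ is exact in these degrees, $w=z$ and $\delta(0)=0$, then $z+h\equiv_N y$.
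\end{enumerate}
\end{proposition}
\begin{proof}
We have $\hat z_0=\hat w_0=\hat y_0$, so $K=\partial f(0,\hat y_0)=L(0)$. Write $\hat h=\theta+\eta$, where the series $\theta$ keeps the entries of index less than $k$, and $\eta$ keeps the others. We first show that for $1\le j<N$,
\begin{equation}\label{eq:expand}
f\{\hat z+\eta\mid0\}_j=f\{\hat z\mid0\}_j+L\{\eta\mid0\}_j .
\end{equation}
Expand the left-hand side using (\ref{eq:action}) and additivity. Each summand is given by a partition of $[j]$ in which every block $B$ carries either $(\iota_{|B|},\hat z_{|B|})$ or $(0,\eta_{|B|})$. A summand vanishes if a block carrying $\eta$ has fewer than $k$ elements. There are three kinds of summands.
\begin{itemize}
\item Those with no block carrying $\eta$ add up to $f\{\hat z\mid0\}_j$.
\item If exactly one block carries $\eta$, the other blocks have at most $j-k$ elements. We may replace $\hat z$ by $\hat w$ on them, because $j-k<l$ or $w=z$. By Lemma \ref{lem:series}(iv), these summands add up to $L\{\eta\mid0\}_j$.
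\item Those with at least two blocks carrying $\eta$ vanish if $j<2k$. If $j=2k$, the only ones left are of the form $f^{(2)}(0,\hat z_0)\cdot((0,\eta_k),(0,\eta_k))$, and they vanish because $f$ is then affine at $0$.
\end{itemize}
This proves (\ref{eq:expand}).

For (i), we show by induction on $j<N$ that $\hat y_j\le\hat z_j+\eta_j$. For $j<k$, this is an equality. For $j\ge k$, we use Proposition \ref{prop:jets}, the induction hypothesis with Lemma \ref{lem:series}(ii), then (\ref{eq:expand}), sufficiency and (\ref{eq:hjet}):
\begin{align*}
\hat y_j=K^*\cdot f\{\hat y\mid0\}_j&\le K^*\cdot f\{\hat z+\eta\mid0\}_j\\
&=K^*\cdot f\{\hat z\mid0\}_j+K^*\cdot L\{\eta\mid0\}_j\\
&\le\hat z_j+K^*\cdot\big(\hat\delta_j+L\{\hat h\mid0\}_j\big)=\hat z_j+\hat h_j=\hat z_j+\eta_j .
\end{align*}

For (ii), we show by induction on $j<N$ that $\hat y_j=\hat z_j+\hat h_j$. This holds for $j=0$, since $\hat h_0=K^*\cdot0=0$. Let $j\ge1$. By the induction hypothesis and $z\equiv_ky$,
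\begin{equation}\label{eq:absorb}
\hat z_i+\hat h_i=\hat z_i\qquad\text{for } i<\min(j,k),
\end{equation}
and $\hat y$ agrees with $\hat z+\eta$ below index $j$. Expand $L\{\theta\mid0\}_j$ by Lemma \ref{lem:series}(iv). The summand indexed by $(B,\pi)$ vanishes unless $1\le|B|<\min(j,k)$. In that case, it differs from the summand of $f\{\hat z\mid0\}_j$ indexed by $\{B\}\cup\pi$ in one argument only, where it has $(0,\hat h_{|B|})$ in place of $(\iota_{|B|},\hat z_{|B|})$. By (\ref{eq:absorb}) and additivity in that argument, adding it to $f\{\hat z\mid0\}_j$ changes nothing. Adding these summands one at a time to (\ref{eq:expand}), we get
\[
f\{\hat y\mid0\}_j=f\{\hat z\mid0\}_j+L\{\hat h\mid0\}_j .
\]
Now apply $K^*$. Proposition \ref{prop:jets}, exactness and (\ref{eq:hjet}) give $\hat y_j=\hat z_j+\hat h_j$.
\end{proof}

We can now prove our main result. Recall that in a convex category, the chains below exist for every $f$ and can always be continued.

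\begin{theorem}\label{thm:main}
Let $\CC$ be a traced Cartesian differential category, let $f:A\times X\to X$ be any map, and let $y=\fix(f)$. Suppose that either
\begin{enumerate}
\item[(a)] $(z_n)$ is a split chain for $f$, or
\item[(b)] $\CC$ is convex and continuous, and $(z_n)$ is any Newton chain for $f$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item We have $z_n\le z_{n+1}\le y$. In case (b), an infinite chain has supremum $y$.
\item If $\CC$ is naturally ordered (as it is in case (b)), or if $f(0,0)=0$, then
\[
d(z_{n+1},y)\le d(z_n,y)^2 .
\]
If moreover $f$ is affine at $0$ and $d(z_n,y)<1$, then $d(z_{n+1},y)\le\frac12\,d(z_n,y)^2$.
\item If $\CC$ is naturally ordered, then delayed chains of either kind satisfy part 1 and
\[
d(z_{n+1},y)\le d(z_n,y)\;d(z_{m(n)},y).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1, with or without delay, follows from Propositions \ref{prop:split} and \ref{prop:cont} and Lemma \ref{lem:convex}. The same propositions show that $(z_n,\delta_n)$ is sufficient in all degrees.

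Suppose that $\CC$ is naturally ordered. Since $\M_j(z_n)\le\M_j(z_{n+1})\le\M_j(y)$, the sequence $d(z_n,y)$ is non-increasing. This proves part 3 when $d(z_n,y)=0$ or $d(z_{m(n)},y)=1$. Otherwise, $d(z_n,y)=2^{-k}$ and $d(z_{m(n)},y)=2^{-l}$ with $1\le l\le k$. Proposition \ref{prop:step}(i), with $z=z_n$ and $w=z_{m(n)}$, gives $\M_j(y)\le\M_j(z_{n+1})$ for $j<k+l$. The reverse inequality holds by part 1, so $z_{n+1}\equiv_{k+l}y$. This proves part 3. Taking $m(n)=n$, and $N=2k+1$ in the affine case, proves part 2 for naturally ordered $\CC$.

It remains to prove part 2 in case (a) when $f(0,0)=0$. There is nothing to show if $d(z_n,y)=1$. By Proposition \ref{prop:split}, $(z_n,\delta_n)$ is exact and $\delta_n(0)=0$. So Proposition \ref{prop:step}(ii) applies with $l=k$, for every $k\ge1$ such that $z_n\equiv_ky$.
\end{proof}

\begin{corollary}\label{cor:order}
Under the hypotheses of part 2, an infinite chain converges to $y$ in the Taylor metric if and only if $z_{n_0}(0)=y(0)$ for some $n_0$. In that case, $d(z_{n_0+n},y)\le2^{-2^n}$. Under the hypotheses of part 3, if $p\ge2$ and each Jacobian is kept for $p-1$ consecutive steps, then $d(z_{n+p-1},y)\le d(z_n,y)^p$ for every multiple $n$ of $p-1$.
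\end{corollary}
\begin{proof}
The equality $z_{n_0}(0)=y(0)$ means that $d(z_{n_0},y)\le\frac12$, and we iterate part 2. For the second claim, apply part 3 with $m(n)=(p-1)\lfloor n/(p-1)\rfloor$.
\end{proof}

In a category that is not convex, residuals may fail to exist. If the category has scalars in $\mathbb Q_{\ge0}$ in the sense of \cite{Lem}, one can still use the truncated iteration of computer algebra \cite{BK}, started at $y(0)$. For a finite set $I\subseteq\NN$, put $\mathcal T_I(u)=\sum_{i\in I}\frac1{i!}\M_i(u)$. By multilinearity, $\M_j(\mathcal T_I(u))$ is $\M_j(u)$ for $j\in I$, and $0$ otherwise.

\begin{corollary}
Let $\CC$ be any traced Cartesian differential category with scalars in $\mathbb Q_{\ge0}$, and let $k\ge1$. If $z=\mathcal T_{[0,k)}(y)$ and $\delta=\mathcal T_{[k,2k)}(f(a,z))$, then $z+\partial f(a,z)^*\cdot\delta\equiv_{2k}y$.
\end{corollary}
\begin{proof}
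For $1\le j<k$, both sides of (\ref{eq:exact}) equal $\hat y_j$, by Proposition \ref{prop:jets}. For $k\le j<2k$, we have $\hat z_j=0$ and $f\{\hat z\mid0\}_j=\hat\delta_j$. So Proposition \ref{prop:step}(ii) applies.
\end{proof}

\section{Closed Setting}\label{sec:closed}

In this section, $\CC$ is also a Cartesian closed differential category, so $\eval:(X\Rightarrow Y)\times X\to Y$ is linear in its first argument. We first show that convexity is forced as soon as Newton's method is defined.

\begin{proposition}\label{prop:necessary}
The category $\CC$ is convex if and only if no Newton chain in $\CC$ is stuck.
\end{proposition}
\begin{proof}
One direction is Lemma \ref{lem:convex}. For the other, let $\phi:X\to Y$. Take parameters $a=(p,q):X\times X$, put $s_0=\lambda t.(p+t)$, and consider the following map on $(X\Rightarrow X)\times X\times X\times Y$:
\[
f\big(a,(s,u,x,w)\big)=\big(s_0,\ q,\ \eval(s,u),\ \phi(x)\big).
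\]
Since $\eval(0,u)=0$, we have $\delta_0=(s_0,q,0,\phi(0))$ and
\[
L_0\cdot(s',u',x',w')=\big(0,\,0,\,\eval(s',0),\,\Diff[\phi](0,x')\big).
\]
The equation $h=\delta_0+L_0\cdot h$ is triangular, and it gives $z_1=(s_0,q,p,w_1)$ with $w_1=\phi(0)+\Diff[\phi](0,p)$. Then $f(a,z_1)=(s_0,q,p+q,\phi(p))$. As the chain is not stuck, there is an $r$ with $w_1+r=\phi(p)$. So $\delta_1=(0,0,q,r)$ is a residual of $z_1$. Next,
\[
L_1\cdot(s',u',x',w')=\big(0,\,0,\,\eval(s',q)+u',\,\Diff[\phi](p,x')\big),
\]
and solving again gives $z_2=(s_0,q,p+q,\phi(p)+\Diff[\phi](p,q))$. The last component of $f(a,z_2)$ is $\phi(p+q)$. Since $z_2$ has a residual, $\phi(p)+\Diff[\phi](p,q)\le\phi(p+q)$.
\end{proof}

Thus, for a continuous closed category, both conclusions of \cite[Theorem 8.2]{GL} hold for all maps as soon as the iteration never gets stuck.

Now let $\Y=\fix(\eval):(X\Rightarrow X)\to X$ be the fixpoint combinator. If $(\Z_n)$ is a Newton chain for $\eval$, then by substitution $(\Z_n\circ\lambda(f))$ is a Newton chain for $f$, for every $f:A\times X\to X$. So $\Z_n$ is the $n$-th Newton approximant as a higher-order operator. These operators always converge in the Taylor metric, and they gain one extra degree at each step.

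\begin{theorem}\label{thm:Y}
Let $(\Z_n)$ be a chain for $\eval$ as in case (a) or (b) of Theorem \ref{thm:main}. Then
\[
d(\Z_{n+1},\Y)\le\tfrac12\,d(\Z_n,\Y)^2\qquad\text{and}\qquad d(\Z_n,\Y)\le2^{-(2^{n+1}-1)}.
\]
\end{theorem}
\begin{proof}
We have $\eval(0,x)=0$. Hence $\eval(0,0)=0$, the map $\eval$ is affine at $0$, and $\Y(0)=\mu x.0=0$. So $d(\Z_0,\Y)\le\frac12$, and both claims follow by induction from part 2 of Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Taylor categories}

Consider the setting of \cite[Section 8]{GL}, where the cpo order is the natural order. The first two terms of the Taylor expansion of $\phi(x+e)$ at $x$ are $\phi(x)+\Diff[\phi](x,e)$. So the category is convex and continuous. If $z\le f(a,z)$, then $f(a,z)\ominus z$ is a residual of $z$. Hence the approximants of \cite{GL} form a Newton chain, and Theorem \ref{thm:main}(b) gives their theorem with no condition on $f$.

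The nilpotency condition is a strong one. Suppose that $\partial f(a,x)^p=0$ for all $a$ and $x$, and put $F=f(a,-)^p$. By the chain rule and Taylor expansion at $0$,
\[
0=\Diff[F](y,y)=\sum_{r\ge1}\tfrac1{(r-1)!}F^{(r)}(0)\cdot(y,\dots,y).
\]
So every summand is zero, and $y=F(y)=F(0)$. Under that condition, then, Kleene iteration already stops after $p$ steps.

\subsection{Power series and weighted relations}

Let $\Sr$ be a commutative semiring that is continuous for its natural order. The categories $\mathbf{PW}^\Sr$ of formal power series and $\mathbf{Rel}^\Sr_!$ of weighted relations are continuous traced Cartesian differential categories \cite[Section 7]{GL}. Their maps are families of power series, which we differentiate formally. They are convex, because $\phi(x)$ and $\Diff[\phi](x,e)$ are the parts of $\phi(x+e)$ of degree $0$ and $1$ in $e$. For an undelayed split chain, we may take $R_n$ to be the part of $g_n$ of degree at least $2$ in $x$.

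These models need not satisfy the hypotheses of \cite{GL}. The semiring $\NN\cup\{\infty\}$ has no element $\frac12$. In the semiring of open subsets of $\mathbb R$, under union and intersection, the difference $\mathbb R\ominus(\mathbb R\setminus\{0\})$ does not exist.

For $\Sr=[0,\infty]$, the equation $x=\frac12+\frac12x^2$ has $y=1$ and $z_n=1-2^{-n}$. Here $d(z_n,y)=1$ for all $n$, so the criterion of Corollary \ref{cor:order} can fail. Theorem \ref{thm:Y} still gives numerical information for equations with constant terms. In $\mathbf{Rel}^{[0,\infty]}_!$, the monomial $\M_j$ is $j!$ times the homogeneous part of degree $j$. So $\Z_n$ and $\Y$ have the same homogeneous parts in degrees below $2^{n+1}-1$. Therefore, at every type, for every $f:X\to X$ and every real $t\ge1$,
\[
\Z_n(f)\le\Y(f)\le\Z_n(f)+t^{-(2^{n+1}-1)}\,\Y(tf).
\]

\subsection{Sharpness of the rates}

Let $\Sr=\NN\cup\{\infty\}$ and $f(a,x)=a+x^2$. The coefficients of $y$ are finite, so we may compute in $\mathbb Z[[a]]$ with $e_n=y-z_n$. For any delayed chain, and with $m=m(n)$, we have $e_n=\delta_n+2z_ne_n+e_n^2$ and $(1-2z_m)(e_n-e_{n+1})=\delta_n$. Hence
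\[
(1-2z_m)\,e_{n+1}=e_n\,(2e_m-e_n).
\]
Since $0\le e_n\le e_m$ coefficientwise, the valuation of $e_{n+1}$ is the sum of those of $e_n$ and $e_m$. So part 3 of Theorem \ref{thm:main} is an equality at every step. Without delay, $d(z_n,y)=2^{-2^n}$.

For $f(a,x)=a(1+x^2)$ and no delay, the same computation gives $(1-2az_n)\,e_{n+1}=a\,e_n^2$. So $e_n$ has valuation exactly $2^{n+1}-1$. In $\mathbf{Rel}^\Sr_!$, the map $\lambda(f)$ is linear, so $\M_j(u\circ\lambda(f))=\M_j(u)\circ\lambda(f)$ for every $u$. Thus $d(\Z_n,\Y)\ge d(z_n,y)$, and Theorem \ref{thm:Y} is also an equality for every $n$.

\subsection{Arbitrary residuals without continuity}\label{ex:counter}

We show that continuity cannot be dropped from case (b) of Theorem \ref{thm:main}. The semiring that we use is modelled on the initial iteration semiring of Bloom and \'Esik \cite{BE}. Let $\Sr=\NN\cup\{\omega,\infty\}$ be the quotient of $\NN[t]$ in which all polynomials of degree $1$ become $\omega$, and all those of higher degree become $\infty$. Put $0^*=1$, $1^*=\omega$, and $s^*=\infty$ otherwise.

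Then $s^*=1+ss^*$ for all $s$. Also $(r+s)^*=(r^*s)^*r^*$, since this is clear when $r$ or $s$ is zero, and otherwise both sides are $\infty$. So $\Sr$ is a commutative Conway semiring, and matrices over $\Sr$ form a category with biproducts and a Conway operator \cite{BE}. By \cite[Section 7.1]{GL}, this is a traced Cartesian differential category. It is naturally ordered, and it is convex because every map is linear.

For $f(a,x)=a+x$, we have $y=z_1=\omega a$. Since $1+\omega=\omega=\omega+\omega$, the map $\delta_1=\omega a$ is a residual of $z_1$. It gives $z_2=\omega a+\omega^2a=\infty\, a$. Thus $d(z_1,y)=0$, but $d(z_2,y)=\frac12$. The split chain has $\delta_1=0$ and stays at $y$.

\section{Conclusion and Future Work}\label{sec:conclusion}

We have derived the quadratic convergence of Newton's method from the Conway identities and the differential-fixpoint rule, for all maps and with sharp rates. Convexity makes the iteration exist, and in closed categories it is necessary. Continuity serves to make every residual usable and to give the supremum of the chain.

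We have not decided whether antisymmetry is needed in Theorem \ref{thm:main} when $f(0,0)\neq0$. Without it, our proof shows that if $z_n\equiv_ky$, then $\M_j(y)\le\M_j(z_{n+1})\le\M_j(y)$ for all $j<2k$. It would also be interesting to know whether the iteration can be carried out when addition is only partially defined, as in coherent differentiation \cite{EW}.

\end{document}
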